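# The big components of the moduli space of surfaces with $p_g=q=1$, $K^2=4$ and Albanese genus 2

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak M$ be the moduli space of minimal complex surfaces of general type with $p_g=q=1$ and $K^2=4$ whose Albanese map $\alpha\colon S\to B$ has fibres of genus 2. It is a union of connected components of the Gieseker moduli space. Its irreducible components have dimension at least 3 [Pi, Introduction]. We call a component *big* if its dimension is at least 4.

**Previous results.** Let $\mathcal M\subset\mathfrak M$ be the locus where $\alpha_*\omega_S^2$ is a sum of line bundles. Pignatelli [Pi] proved that $\mathcal M$ consists of eight disjoint unirational irreducible components of $\mathfrak M$, one of dimension 5 and seven of dimension 4. To my knowledge these are the only components of $\mathfrak M$ determined so far.

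Other examples of such surfaces are due to Catanese, Rito, Polizzi [Po] and Frapporti–Pignatelli; see the introduction of [L]. Ling [L] found a component with $K^2=5$. He also showed that for $K^2=3$ the number of summands of $\alpha_*\omega_S^2$ is not a deformation invariant.

We remove the hypothesis on $\alpha_*\omega_S^2$ and determine all big components.

**Theorem.**

1. *Pignatelli's eight families are connected components of $\mathfrak M$. They contain every surface of $\mathfrak M$ for which $\alpha_*\omega_S$ is decomposable.*
2. *$\mathfrak M$ has exactly ten big components: these eight and two new ones, $\mathcal N_1$ and $\mathcal N_2$. Each $\mathcal N_i$ is unirational of dimension 4. Its general member has ample canonical class, and $\alpha_*\omega_S^2$ is the sum of a line bundle and an indecomposable bundle of rank 2.*
3. *Every other irreducible component has dimension exactly 3. Such components exist, and on at least one of them $\alpha_*\omega_S^2$ is generically indecomposable.*

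We do not determine the number of three-dimensional components.

The fibres of the new surfaces are double covers branched on sextics of Clebsch's classical form $y^3+a^2$. To show that the list is complete, we degenerate any big component to isotrivial, possibly nonreduced, branch data and study their deformations. The reduced isotrivial data give the nodal surfaces of [Po].

## 1. Preliminaries

We write $\operatorname{Pic}B$ additively when convenient, and we use Atiyah's results [A] freely. From now on $q$ denotes a quadratic form.

### The structure theorem

By [CP, Theorem 4.13], recalled in [Pi, §1], the surfaces of $\mathfrak M$ are given, also in families, by the following data:

- an elliptic curve $B$;
- a rank 2 bundle $V_1=\alpha_*\omega_S$ of degree 1 with $h^1(V_1)=0$, whose determinant we call $\lambda$;
- an effective divisor $\tau=\{t=0\}$ of degree 2, and a line subbundle $q$ of $\operatorname{Sym}^2V_1|_\tau$;
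- a section $w$, described below, up to scalars.

Here $V_2=\alpha_*\omega_S^2=\operatorname{Sym}^2V_1+\mathcal O_B\cdot q/t$. The graded algebra $\mathcal A$ generated by $V_1$ and $V_2$ is locally $\mathcal O_B[x_0,x_1,\xi]/(q-t\xi)$, with $\deg \xi=2$. The conic bundle $C=\operatorname{Proj}\mathcal A\subset\mathbb P(V_2)$ has an equation $Q\colon\lambda^2\to\operatorname{Sym}^2V_2$.

Choose $m\in\operatorname{Pic}^2B$ with $3m=2\lambda+2\tau$, and put
$$V=V_2\otimes m^{-1},\qquad \mathcal R=\mathcal A_6\otimes m^{-3}=\operatorname{Sym}^3V/(Q).$$
These bundles have degrees $-1$ and $-3$, and $w\in H^0(\mathcal R)$. Equivalently, $f=t^3w$ is a section of $\operatorname{Sym}^6V_1(\tau-2\lambda)$ lying in the ideal $(q,t)^3$.

The data come from a surface exactly when $\Delta=\{w=0\}$ avoids $\mathcal P=\{x_0=x_1=0\}$, and both $C$ and its double cover branched on $\Delta\cup\mathcal P$ have at most rational double points. We then call them *admissible*. In particular $\Delta$ is reduced.

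A *cube* is a section $y^3\in H^0(\mathcal R)$ with $y\in H^0(V)$, after possibly changing $m$ by 3-torsion.

We say that $(V,Q)$ is of *split type* if the following hold:

- $V=U\oplus M_3$ with $U=M_1\oplus M_2$, where the $M_i$ are line bundles of degrees $0,0,-1$;
- in the corresponding coordinates $y_i$, the coefficient of $y_3^2$ in $Q$ is nonzero.

In this case
$$\mathcal R=\operatorname{Sym}^3U\oplus(\operatorname{Sym}^2U\otimes M_3),\qquad H^0(\mathcal R)=H^0(\operatorname{Sym}^3U).\tag{1}$$
All surfaces in $\mathcal M$ are of split type [Pi, §§3–4]. Formula (1) also holds when $U$ is indecomposable of degree 0, and then every section of $\mathcal R$ is a cube.

### The indecomposable case

Suppose $V_1$ is indecomposable. Choose the origin of $B$ so that $\lambda=[0]$, and identify $\operatorname{Pic}^0B$ with $B$. Then $P=\mathbb P(V_1)$ is the symmetric square of $B$. It has sections $H_x=\{\{x,u\}:u\in B\}$ and fibres $F_x$, and $H=H_0$ is tautological with $H^2=1$.

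If $\eta_1,\eta_2,\eta_3$ are the points of order 2, then
$$\operatorname{Sym}^2V_1=\bigoplus\mathcal O([\eta_i]).$$
In the corresponding coordinates, $Q=z_1^2+z_2^2+z_3^2$.

Every curve on $P$ of class $nH+kF$ has $k\ge -n/2$. The only curves of class $2H-F$ are the étale bisections $T_i=\{z_i=0\}$.

Call $q$ a *vertex* if $q=z_i|_\tau$ for some $i$. Since $tV_2\subset\operatorname{Sym}^2V_1$, the bundle $V$ has a line subbundle of positive degree only when $q$ is a vertex. In that case $V$ is a sum of line bundles.

**Lemma 1.** *Suppose $V_1$ is indecomposable and $V$ has a quotient line bundle of negative degree. Then $V=U\oplus\langle z_i\rangle$ for some $i$, and $U$ contains the other two $z_j$. If $q$ is not a vertex and some section of $\mathcal R$ is not a cube, then $(V,Q)$ is of split type. In particular, admissible data with such a quotient lie in $\mathcal M$.*

*Proof.* The $z_j$ span pairwise nonisomorphic subsheaves of $V$ of degree $-1$. So the quotient map is an isomorphism on one of them and zero on the other two. If $q$ is not a vertex, its kernel $U$ is semistable of degree 0. Now apply (1). ∎

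On $C$ let $D$ be the class of $\mathcal O_{\mathbb P(V)}(1)$, and let $F$ be the class of a fibre. Then
$$D^2=0,\qquad DF=2,\qquad K_C\equiv F-D,\qquad \Delta\equiv3D.$$
Let $\Gamma\subset C$ be an irreducible horizontal curve whose image in $P$ has class $nH+kF$. The description of $V_2$ gives
$$D\Gamma=2n+2k-l,\tag{2}$$
where $l\le 2n$ is the degree of $\{q=t=0\}$ on the normalization of that image. We have $l=2n$ if $\Gamma$ avoids $\mathcal P$.

**Lemma 2.** *Let $S\notin\mathcal M$ have $V_1$ indecomposable. Suppose $\Delta$ moves on $C$ in an irreducible family of positive dimension. Then that family is a linear pencil, and $\tau-2\lambda$ is torsion.*

*Proof.* We first show that $\Delta$ is nef. A horizontal component $\Gamma$ has $D\Gamma=2k$, so $\Gamma^2\le2nk$ by the Hodge index theorem. Since $\Gamma$ dominates $B$, adjunction on the minimal resolution gives $2nk+n-2k\ge0$. If $k<0$, this forces $n=2$ and $k=-1$. Then $q$ is a vertex by (2), so $S\in\mathcal M$, a contradiction.

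As $\Delta$ is nef with $\Delta^2=0$, its moving part is composed with a fibration. The base is $\mathbb P^1$, being dominated by $F$, and $\Delta$ is a rational combination of whole fibres.

The fibre class is $rD$. Intersecting with a line in a singular conic shows $r\in\mathbb Z$. If $r=1$, then $V$ has a rank 2 subsheaf of degree 0, contrary to Lemma 1. So $r\ge2$, and exactly one fibre moves in $\Delta$.

Finally, some multiple of $\Delta$ has two disjoint members in its linear system. Hence the pushforward of $\Delta^2$ to $\operatorname{Pic}B$ is torsion. Using $\det V_2=3\lambda+\tau$, this pushforward is
$$9(4\lambda+2\tau)-24(\lambda+\tau)=6(2\lambda-\tau).\qquad ∎$$

## 2. A lifting lemma, and Pignatelli's locus

An *arc* is a family of data $(B,V,Q,w)$ over $\mathbb C[[s]]$ with $w_0\neq0$. The subscript 0 denotes the special fibre. The data need not be admissible.

**Lemma 3.** *The following hold for an arc.*

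**(a)** *If $(V_0,Q_0)$ is of split type and $w_0$ is not a cube, then $V$ has a quotient line bundle of degree $-1$.*

**(b)** *Let $Q_0$ be generically nondegenerate and $w_0=y_0^3$. If $H^0(\mathcal R_0/y_0^2V_0)=0$, then $w$ is a cube. If instead $H^0(\mathcal R_0)$ surjects onto $H^0(\mathcal R_0/y_0^2V_0)$ and all sections of $\mathcal R_0$ extend along the arc, then $y_0$ extends.*

**(c)** *Suppose $(V_0,Q_0)$ is of split type with $M_1$ trivial and $M_2$ of order 2. Then the conclusion of (a) holds for every $w_0$.*

**(d)** *Suppose the arc comes from data $(V_1,\tau,q)$. Let $y_0\in H^0(V_0)$, and let $a_0$ be a section of a twist of $\mathcal A_3$ with $a_0^2\in H^0(\mathcal R_0)$. Assume they have no common zero on $C_0$. If $w_0=y_0^3+a_0^2$, then $w=y^3+a^2$ along the arc. If $h^0(\mathcal R_0)=2$, then for any $w_0$ the section $w$ is a cube, a square, or a linear combination of a cube and a square.*

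*Proof.* (a) Since $H^1(\mathcal Hom(M_3,U))=0$, the subbundle $M_3$ extends. Suppose the resulting extension splits modulo $s^n$ but not modulo $s^{n+1}$. Let $0\ne\kappa\in H^1(\mathcal Hom(U,M_3))$ be the obstruction.

Modulo $s^n$, the section $w$ lies in $\operatorname{Sym}^3U$ by (1). Extend the splitting locally modulo $s^{n+1}$ and compare the second components of $w$ in (1). This shows that $\kappa$ is killed by the derivative map
$$\mathcal Hom(U,M_3)\to\operatorname{Sym}^2U\otimes M_3,\qquad \varphi\mapsto\varphi\cdot w_0.$$
This map is injective because $w_0$ is not a cube. It splits, because both bundles are polystable of slope $-1$. So $\kappa=0$, a contradiction.

For the other parts we solve an equation order by order. At each step the error is a global section of the cokernel of the linearized equation. If the error vanishes, the local solutions form a torsor under the kernel. So a solution modulo $s$ extends whenever $H^0(\operatorname{coker})=H^1(\ker)=0$.

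(b) The linearization of $y^3=w$ is the injection $3y_0^2\colon V_0\to\mathcal R_0$. This gives the first claim. For the second, cancel the error at order $n$ by subtracting $s^n$ times a global section from $w$.

(c) By (a) and (1) we may assume $w_0=y_1^3$. The class $y_1y_2^2$ spans $H^0(\mathcal R_0/y_1^2V_0)$. Here, and in the only application of (c), we use an arc whose generic $w$ is not a cube; this is understood as part of the hypothesis of (c).

Let $k$ be maximal such that $w$ is a cube modulo $s^k$. Solve
$$w=y^3+s^ky\,y'^2,$$
with $y$ prescribed modulo $s^k$ and $y'$ reducing to a nonzero multiple of $y_2$. After division by $s^k$, the linearization has image $y_1^2V_0+y_1y_2V_0$. Its kernel is $M_2$ and its cokernel is $M_2^3\oplus M_2^2M_3$. So a solution exists. The sections $y,y'$ span a rank 2 subbundle of degree 0, which gives the required quotient.

(d) The pair $y_0^2,a_0$ is a regular sequence in every fibre of $\mathcal A$, with first syzygy in degree 7. Comparing ranks gives
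$$\mathcal A_6=y_0^2\mathcal A_2\oplus a_0\mathcal A_3.$$
So the linearization of $y^3+a^2=w$ is an isomorphism. If $h^0(\mathcal R_0)=2$ and $w_0$ is $y_0^3$ or $a_0^2$, argue as in (c) with the equation $w=y^3+s^ka^2$ or $w=a^2+s^ky^3$. ∎

*Proof of part 1 of the Theorem.* Suppose $V_1=L_0\oplus L_1$. Since $h^1(V_1)=0$, we may take $\deg L_i=i$. Let $x_i$ be the coordinate of $L_i$, and write $f=\sum f_kx_0^{6-k}x_1^k$. Then $f_k$ is a section of a line bundle of degree $k$, and $(f_0,f_1)\ne(0,0)$ because $\Delta$ is reduced.

If the $x_0^2$-coefficient of $q$ vanished at a point of $\tau$, then $f_0$ and $f_1$ would vanish there to orders 3 and 2, hence identically. So we can write $q=x_0^2+\beta x_0x_1+\beta'x_1^2$. Then $f_1\equiv3\beta f_0$ modulo $t$. Hence $f_0\neq0$, and $f_0$ vanishes nowhere.

Replacing $x_0$ by $x_0+f_1x_1/(6f_0)$ makes $\beta=0$. Now $V_2$ is the sum of $L_0L_1$ and an extension of $L_0^2(\tau)$ by $L_1^2$. This extension is semistable. It splits by (1), since $w$ is not a cube. Thus $S\in\mathcal M$.

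Together with Lemma 1, this shows that $S\in\mathcal M$ if and only if $V$ has a quotient line bundle of negative degree. That condition is closed, and it is open by Lemma 3(a). By [Pi], the connected components of $\mathcal M$ are the eight families. ∎

**From now on $V_1$ is indecomposable.**

## 3. The two new components

For $\mu\in B[2]$, the system $|3H-F_\mu|$ is a pencil. The bound $k\ge-n/2$ shows that all its members are reduced and contain no fibre.

The pencil contains the three curves $T_i+H_{\eta_i+\mu}$. It therefore has three distinct simple base points $\{\eta_i+\mu,\eta_j+\mu\}$. Its general member $A$ is smooth of genus 2, and $2K_A\sim2H|_A$.

The involution $\iota\{u,v\}=\{-u,-v\}$ preserves these three members, hence every member. It fixes the base points, and it fixes $F_0$ pointwise. So it induces the hyperelliptic involution of $A$.

Let $\mathcal N\subset\mathfrak M\setminus\mathcal M$ be the locus where
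$$w=y^3+a^2,\qquad y\in H^0(V),\quad a\in H^0(\mathcal A_3(-\tau-[\mu])),$$
for some choice of $m$ and of $\mu\in B[2]$. Then $ta$ defines a curve $A\in|3H-F_\mu|$, and $ty\in H^0(2H+\gamma)$ with $3\gamma=\tau-2\lambda$.

**Proposition 4.** *The locus $\mathcal N$ is open and closed in $\mathfrak M$. Exactly two big components of $\mathcal N$ have generically reduced $\tau$, and they have the properties stated in part 2 of the Theorem.*

*Proof.* The divisors of $y$ and $a$ have no common component, since $\Delta$ is reduced. As $D^2=0$, they are disjoint. So $\mathcal N$ is open by Lemma 3(d).

Under specialization, $y$ and $a$ have nonzero limits after rescaling. The limits of $y^3$ and $a^2$ remain independent, because $A$ is reduced. The limit of $w$ lies in their span. So $\mathcal N$ is closed.

*Construction.* Take $A$ general and a general point $r\in A$, lying over $b\in B$. Put $\tau=[b]+[-b]$ and
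$$Z=A\cap(F_b+F_{-b})-r-\iota r.$$
The four points of $Z$ define $q$. The equation of $A$, divided by $t$, is then a section $a$ of $\mathcal A_3(-\tau-[\mu])$.

We have $Z\in|2K_A|$, and $H^0(P,2H)\to H^0(A,2K_A)$ is an isomorphism. So $Z$ is cut out by a section $ty$ with $y\in H^0(V)$.

The divisor of $a$ on $C$ is irreducible, because $A$ is transversal to both fibres. It is therefore disjoint from the divisor of $y$. By Bertini's theorem, a general member of $\langle y^3,a^2\rangle$ is smooth and avoids $\operatorname{Sing}C=\mathcal P$. The resulting surface has a smooth canonical model [Pi, Remark 1.3], so $K_S$ is ample.

This surface is not in $\mathcal M$. Otherwise (1) would make $A$ invariant under the fibrewise involution $y_3\mapsto-y_3$. That involution would fix exactly one of the three points of $A$ on a general fibre, contradicting the irreducibility of $A$. Hence $V$ has no negative quotient line bundle. So $V/y$ is stable of degree $-1$, and $V=\mathcal O\oplus V/y$.

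The parameters are $(B,\mu)$, the point $r\in P$, and a member of the pencil. They form two irreducible four-dimensional families, according as $\mu=0$ or $\mu\ne0$. Both are unirational, since the Legendre elliptic surface is rational.

The surface determines $A$. Indeed, two possible divisors of $a$ both contain $\mathcal P$ and have intersection number 0, so they coincide. Thus we obtain two distinct four-dimensional subvarieties $\mathcal N_1,\mathcal N_2$ of $\mathfrak M$.

*Uniqueness.* Consider any family in $\mathcal N$ with $\tau$ reduced. By Lemma 2, $\gamma$ is torsion. Given $(B,A,\tau)$ there are finitely many $q$, since $q$ divides $ta$ on each of the two fibres. There are also finitely many $y$ up to scalars, by Lemma 1. So the family has dimension at most 4, with equality only if $A$ and $\tau$ move independently in their pencils.

In that case fix a general $A$. The section $ty$ cuts on $A$ exactly the four points of $q$. The two residual points of $A$ over $\tau$ then move in a fixed linear system of degree 2, which must be $|K_A|$. This is the construction above. ∎

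## 4. Flat points

Fix $(B,V_1,\tau)$, and let $Z_\tau$ be the space of all $q$.

If $\tau=[b_1]+[b_2]$ is reduced, then $Z_\tau=\mathbb P^2\times\mathbb P^2$, with points $(q_1,q_2)$.

If $\tau=2[b]$, then $Z_\tau$ is the total space of $T_{\mathbb P^2}$. Every nonzero effective divisor on it has class $\mathcal O(d)$ with $d>0$, so it meets every complete curve. The closure $\overline Z_\tau$ in the Quot scheme adds a *boundary plane*. Its points are the bundles
$$V_2=\operatorname{Sym}^2V_1+n^\perp/z,$$
where $n$ is a quadratic form at $b$ and $z$ is a local parameter. The definitions of $Q$, $V$ and $\mathcal R=\operatorname{Sym}^3V/(Q)$ extend to flat families over $\overline Z_\tau$.

Let $\mathcal X_\tau$ be the space of triples $(q,m,[w])$, where now $m\in\operatorname{Pic}^2B$ is arbitrary. Twisting $V_1$ by a line bundle of degree 0 restores the relation $3m=2\lambda+2\tau$ in four ways. So the admissible part of $\mathcal X_\tau$ is in finite correspondence with the surfaces having the given $(B,\tau)$ and indecomposable $V_1$.

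We call the following points of $\overline Z_\tau$ *flat*.

- **Type I:** $\tau$ is reduced and both $q_j$ are squares, locally $x_0^2$. Let $V'$ be generated by $X_0=x_0/\sqrt z$ and $X_1=x_1$, on the orbifold $B$ with points of order 2 at $b_1,b_2$.
- **Type II:** $\tau=2[b]$ and $q\equiv x_0^2$ modulo $z^2$ in some frame. Let $V'$ be generated by $X_0=x_0/z$ and $X_1=x_1$.
- **Type III:** a boundary point with $n$ not a square.

In types I and II, the bundle $V'$ has degree 2 and is semistable, because $V_1$ is stable. There we put $\mathcal E=\operatorname{Sym}^2V'\otimes m^{-1}$. In type III we put $\mathcal E=\operatorname{Sym}^2V_1(b)\otimes m^{-1}$.

In all cases $\mathcal E$ is semistable of degree 0. Over each point of $\tau$ there is an involution $r$, namely $\operatorname{diag}(-1,1)$ in types I and II, and the reflection in $n^\perp$ in type III. In type I, $V$ is the invariant direct image of $\mathcal E$. In types II and III, it consists of the sections of $\mathcal E$ whose value at $b$ is $r$-invariant.

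Semistable bundles of degree 0 form a Tannakian category [S]; on the orbifold one works equivariantly on a Galois cover. Let $G\subset GL_2/\pm1$ be the algebraic group generated by the Tannaka group of $\mathcal E$ and the involutions. Let $\overline G$ be its image in $PGL_2$.

Taking invariants over $\tau$ as above gives an exact functor $\rho\mapsto\rho_B$ from representations of $G$ to bundles on $B$, with $H^0(\rho_B)=\rho^G$. It sends $\operatorname{Sym}^2$ to $V$ and $\operatorname{Sym}^6$ to $\mathcal R$. Thus $w$ is a $G$-invariant binary sextic.

The group $\overline G$ is not diagonalizable, since $V_1$ is indecomposable. Also, $\overline G$ is finite for only countably many flat points. Indeed, data with finite group are countable up to conjugacy, and $\operatorname{Aut}(P/B)$ is finite.

Write $D_n$ for the dihedral group of order $2n$.

**Lemma 5.** *At a flat point with $w\ne0$, one of the following holds:*

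1. *$w=y^3$ and $H^0(\mathcal R/y^2V)=0$;*
2. *$\overline G$ is $D_2$ or $D_3$;*
3. *$w$ has six distinct roots, and $\overline G$ is $D_4$, $D_6$ or $S_4$.*

*Consequently, if $\overline G$ is infinite, then $h^0(\mathcal R)\le1$ and the point is not a limit of admissible data.*

*Proof.* Suppose $w$ has at least three distinct roots. Then $\overline G$ is finite and noncyclic. If it is not $D_2$ or $D_3$, the orbit sizes force $w$ to be reduced and $\overline G\in\{D_4,D_6,A_4,S_4\}$. A reduced $r$-invariant sextic has no root fixed by $r$, and this excludes $A_4$.

Otherwise $w=y^3$, since $\overline G$ is not diagonalizable. After changing $m$ by 3-torsion, $y$ is invariant.

If $y=uv$ has distinct roots, the elements fixing both roots act on $u^2,v^2$ by $\zeta,\zeta^{-1}$. They act on $\operatorname{Sym}^6/y^2\operatorname{Sym}^2$ by $\zeta^{\pm2},\zeta^{\pm3}$. So this quotient has no invariants unless $\overline G$ is $D_2$ or $D_3$.

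If $y=u^2$, then $G$ contains the unipotent group fixing $u$. Its invariants in the quotient are spanned by $u^3v^3$, on which $r$ acts by $-1$.

The last assertion follows from Lemma 3(b), together with the fact that a pencil of sextics cannot consist of cubes. ∎

**Proposition 6.** *Let $X_\tau\subset\mathcal X_\tau$ be irreducible, with general point admissible and outside $\mathcal M\cup\mathcal N$. Suppose it contains a point over a flat point of type I. Then $\dim X_\tau\le2$, and $\dim X_\tau\le1$ if $(B,\tau)$ is general.*

*Proof.* The general $w$ on $X_\tau$ is reduced, so it is neither a cube nor a square. Case 1 of Lemma 5 is thus excluded by Lemma 3(b).

To treat case 2, note that an orbifold line bundle of degree 0 has the same parity at $b_1$ and $b_2$. If $\overline G=D_2$, this shows that $V$ is of split type with $M_1M_2^{-1}$ of order 2. Since $w\neq0$, we may take $M_1$ trivial. Lemma 3(c) then puts the general point in $\mathcal M$.

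If $\overline G=D_3$, take $y=uv$. One of the two semi-invariant cubics $u^3\pm v^3$ is even at both orbifold points; call it $a$. Then $H^0(\mathcal R)=\langle y^3,a^2\rangle$, and Lemma 3(d) puts the general point in $\mathcal N$.

So we are in case 3. Here $G$ is finite, and $h^0(\mathcal R)=1$ because $|\overline G|>6$. Decompose
$$\operatorname{Sym}^6=\mathfrak{gl}_2\cdot w\oplus J.$$
The tangent space of $\mathcal X_\tau$ is the kernel of the obstruction map
$$T(Z_\tau\times\operatorname{Pic}^2B)=\mathbb C^5\longrightarrow H^1((\mathfrak{gl}_2)_B)\oplus H^1(J_B).$$
On the three directions that keep the point flat, this is the Kodaira–Spencer map of $V'\otimes m^{-1/2}$. It is injective there, because that bundle determines the simple bundle $V_1\otimes m^{-1/2}$ and the two marked lines. So the tangent space has dimension at most 2. It remains to show that, for general $(B,\tau)$, the component in $H^1(J_B)$ is nonzero.

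*The obstruction to separating a double root.* Put $x=X_0/X_1$ in a flat frame. The pairing
$$\langle\sigma,\varphi\rangle=\sum_{w(x)=0}\frac{\sigma(x)\varphi(x)}{w'(x)^2}$$
identifies $J^\vee$ with the quadratic forms. As a representation of $\overline G$, it is $\mathfrak{sl}_2$ twisted by a character of order 2. So it has a real structure on which the discriminant is definite. The involution $r$ has eigenvalues $1,1,-1$ on it.

It follows that $H^1(J_B)^\vee$ is spanned by a single section $\sigma$. This is a holomorphic section of the flat bundle $J^\vee$ on $B\setminus\tau$. At $b_j$, its $r$-invariant part $\sigma^+$ is holomorphic and its other part is $O(z^{-1/2})$.

Deform $q_1$ to $x_0^2+\varepsilon x_1^2$. This replaces $X_0^2$ by $X_0^2+\varepsilon X_1^2/z$, so the obstruction is the principal part $w'(x)/(2xz)$. By the residue theorem, its pairing with $\sigma$ is
$$-\frac{\sigma^+(b_1)(0)}{2w(0)}.$$
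The polynomial $\sigma^+(b_1)$ is even in $x$. It therefore suffices to prove that generically
$$\operatorname{disc}\sigma^+(b_j)\ne0\quad\text{for some }j.\tag{3}$$

*The Hurwitz spaces.* For each of the three groups, the relevant $\overline G$-covers form an irreducible family, finite over the moduli of pairs $(B,\tau)$ with $\tau$ reduced.

For $S_4$, the local monodromies are transpositions. So the covers correspond to simply branched degree 4 covers of $B$ of genus 2 that do not factor through an isogeny. These form a connected Hurwitz space by [GK]; see also [Bu].

For $D_n$, the local monodromies are noncentral. Indeed, the centre of $D_4$ fixes roots of $w$. In $D_6$, if one local monodromy were central then both would be, and the group would be abelian. So the cover is given by a genus 2 double cover of $B$ and a cyclic subgroup of order $n$ of its Prym elliptic curve. The genus 2 curve is also a double cover of that elliptic curve branched at two points. Hence these data form an irreducible family.

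*Verification of (3).* It is now enough to check (3) on one cover for each group. Take monodromy $c,1$ along the generators of $\pi_1(B)$, and $r,r$ around $b_1,b_2$. Choose $c$ with $\langle c,r\rangle=\overline G$, a 3-cycle for $S_4$ and a reflection for $D_n$.

The fixed space of $c$ in $J^\vee$ is a real line. It lies in an irreducible summand of dimension at least 2. So it lies in neither eigenspace of $r$.

Let $b_1,b_2$ tend to a point $b$. On a fixed disc around $b$ we have
$$\sigma=\sigma^++\frac{h}{\sqrt{(z-b_1)(z-b_2)}},$$
with $\sigma^+$ and $h$ holomorphic. Normalize $\sigma$ to have maximum norm 1 on the boundary circle. By the maximum principle, a subsequence converges to a nonzero section of the unitary flat bundle on $B$. This limit has at most a simple pole at $b$, with residue in the $(-1)$-eigenline of $r$.

Pairing with the $c$-invariant vector and applying the residue theorem shows that there is no pole. So the limit is constant and spans the fixed line of $c$. Hence $\sigma^+(b_1)$ tends to a nonzero multiple of a real vector, and (3) holds near the limit. ∎

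## 5. Branch curves that move in a pencil

In this section $3m=2\lambda+2\tau$, and we write $\gamma_0=\tau-2\lambda$. Put
$$\Pi_\tau=\{q\in Z_\tau: h^0(\mathcal R)\ge2\}.$$
Call an irreducible closed subset of $\Pi_\tau$ *good* if at its general point $V$ has no quotient line bundle of negative degree.

Let $\Theta\subset\overline Z_\tau$ be the locus where $V$ has a line subbundle of nonnegative degree. On $Z_\tau$ it is the union, over $\gamma\in B$, of the sets
$$\Theta_\gamma=\{q:\ y'|_\tau\in\mathcal O_\tau\, q\text{ for some }0\ne y'\in H^0(P,2H+\gamma)\}.$$
Write $y'=\sum c_i\theta_iz_i$, where $\theta_i$ vanishes at $\eta_i+\gamma$. We need four facts.

**(Θ1)** *$\dim\Theta_\gamma=2$, and each two-dimensional component contains a vertex.* Either $q=y'|_\tau$, or $y'=\theta_iz_i$ vanishes on a fibre over $\tau$. In the second case the only condition is that $q=z_i$ at the residual point of $\tau$. When $\tau$ is reduced and no $\theta_i$ vanishes on it, $\Theta_\gamma$ is the graph of an isomorphism $\mathbb P^2\to\mathbb P^2$.

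**(Θ2)** *Away from the vertices, $\Theta$ meets any subvariety in codimension at most 1.* The set of pairs $(q,\gamma)$ is the locus where a bundle of Euler characteristic $-1$ has a section. So it is determinantal of expected codimension 2. Its projection has finite fibres away from the vertices.

**(Θ3)** *$\Theta$ meets the boundary plane in the three lines $n\perp z_i$.* At a boundary point, a line subbundle of degree 0 must be a summand of $\mathcal E$.

**(Θ4)** *$\Theta$ meets every complete curve in $Z_\tau$.* By (Θ2) it contains a divisor, which suffices when $\tau=2[b]$. For reduced $\tau$, the divisor can be chosen to contain a graph, so it is ample.

The points $q$ that vanish on a length 3 subscheme of some $T_i\times_B\tau$ form finitely many lines, each passing through a vertex. We call them the *special lines*.

**Lemma 7.** *Let $q\in\Pi_\tau\cap\Theta$ lie on no special line. Consider an arc through $q$ on which $h^0(\mathcal R)\ge2$, with $\tau$ allowed to vary. Along this arc, either $V$ has a negative quotient line bundle, or $\mathcal R$ has a nonzero section that is a cube.*

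*Proof.* If $V_0$ has a negative quotient line bundle, apply Lemmas 1 and 3(a).

Otherwise $V_0$ has a line subbundle $M=\langle y\rangle$ of degree 0 with stable quotient $W$ of degree $-1$. Consider the curve $\Gamma=C\cap\{y=0\}$ in $\mathbb P(W)\cong B^{(2)}$. It has class $2H$, while $\mathcal O(1)\equiv H-F$.

If $\Gamma$ contained a fibre, its horizontal part would have $D$-degree $-1$. By (2), $q$ would then lie on a special line. So $\Gamma$ is integral, a union of two sections of class $H$, or twice such a section. In each case $\mathcal O(1)$ has degree 0 on every component, and such a line bundle on $\Gamma$ has a nonzero section only if it is trivial.

The sheaf $\mathcal R_0/y^2V_0$ is an extension of the direct images of $\mathcal O_\Gamma(3)$ and $\mathcal O_\Gamma(2)\otimes M$. These line bundles are not both trivial, since $H^0(W\otimes M^{-1})=0$. Thus $h^0(\mathcal R_0/y^2V_0)\le1$. Also $h^0(y^2V_0)=h^0(M^3)\le1$.

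So $h^0(\mathcal R_0)=2$, the bundle $M^3$ is trivial, and the second part of Lemma 3(b) applies. ∎

For the next two lemmas, let $\pi\colon B'\to B$ be the étale double cover defined by $\eta_1$. A bar denotes its involution. Then $V_1=\pi_*\ell$ with $\deg\ell=1$ and $\operatorname{Nm}\ell=[\eta_1]$. Let $x_0,x_1$ be the coordinates of $\pi^*V_1=\ell\oplus\bar\ell$, so that $z_1=x_0x_1$. Put $y_+=x_0^2$ and $y_-=x_1^2$.

**Lemma 8.** *Let $\tau=[b_1]+[b_2]$, with $b_1+b_2$ torsion and $b_1$ not torsion. Then a curve in $\Pi_\tau$ can meet a special line only at a vertex.*

*Proof.* Let $p_1,p_2$ lie over $b_1$, and $p_3,p_4$ over $b_2$. By symmetry, we may take the point of the special line to be $q_1=z_1$, with $q_2=x_0(x_0+cx_1)$ at $p_3$.

Put $x=x_0/x_1$ and write $f=\sum f_kx^k$, so that $f_{6-k}=\bar f_k$. A nonzero $f_k$ has six zeros, and the sum of their images in $B$ is torsion.

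*Case $c\ne0$.* We show that $h^0(\mathcal R)\le1$. The sextic $f$ has triple points at $(p_j,0)$ for $j=1,2,3$. This forces $f_0=f_1=0$, so $z_1^2$ divides $f$.

Hence $f$ vanishes over $b_2$. Its first derivative there is a multiple of the sextic $\operatorname{lcm}(z_1^2,q_2^2)$. If $h^0(\mathcal R)\ge2$, some $f\ne0$ vanishes doubly over $b_2$. For this $f$, the coefficient $f_2$ vanishes on $p_1+p_2+2p_3+2p_4$, so $f_2=0$. Then $f=f_3z_1^3$. Since $q_2\nmid z_1^3$, the section $f_3$ vanishes on $3p_3+3p_4$. So $f=0$, a contradiction.

*Case $c=0$.* Suppose a nonconstant arc in $\Pi_\tau$ starts at this point. After base change, the roots of $q$ are $x=\varepsilon e_1$ at $p_1$, $x=\varepsilon e_2$ at $p_2$, and $x=\varepsilon e_3,\varepsilon e_4$ at $p_3$. Here $\varepsilon\to0$, and the vector $(e_j)$ has a nonzero limit.

Put $g_k=\varepsilon^{k-3}f_k$ for $k\le3$, and $g=\sum_{k\le3}g_kX^k$. Then
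$$\varepsilon^{-3}f(\varepsilon X)=g+\varepsilon^2\bar g_2X^4+\varepsilon^4\bar g_1X^5+\varepsilon^6\bar g_0X^6.$$
In the limit we obtain a two-dimensional space of cubics $g$, with $g_3=\bar g_3$. The condition $f\in(q,t)^3$ gives the following.

- The cubic $g$ has triple points at $(p_1,e_1)$ and $(p_2,e_2)$.
- It vanishes doubly on the fibre over $p_3$, and its second derivative there is divisible by $(X-e_3)(X-e_4)$.
- We have $g_1(p_4)=g_2(p_4)=0$. Indeed, at $p_3$ the displayed sextic is a multiple of $(X-e_3)^3(X-e_4)^3$ with leading coefficient $O(\varepsilon^6)$.

The invariant section $g_3$ vanishes doubly over $b_2$, so it lies in a one-dimensional space. Choose $g\neq0$ with $g_3=0$. This $g$ vanishes on the fibres over $p_1+p_2+2p_3$.

Dividing by these fibres gives $k=k_0+k_1X+k_2X^2$, with coefficients of degree 2, singular at $(p_1,e_1)$ and $(p_2,e_2)$. Its discriminant has degree 4 and vanishes on $2p_1+2p_2+p_4$, so it is zero.

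If $k_2=0$, then $k_1=0$, and $k_0$ has two double zeros, so $k=0$. Thus $k_2\ne0$. Its zeros are $p_4$ and, by the torsion condition, a point not over $b_2$. So $k=k_2(X-\psi)^2$, where $\psi$ has no poles. As $\psi$ is a section of a nontrivial line bundle of degree 0, it vanishes. The first two conditions now give $e_1=\dots=e_4=0$, a contradiction. ∎

### A neighbourhood of a vertex

Near the vertex $z_1$, write $q=z_1+e$ with $e\in\mathcal O_\tau z_2\oplus\mathcal O_\tau z_3\cong\mathbb C^4$. There is an exact sequence
$$0\to\pi_*L\to V_e\to M\to0,$$
where
$$L=\langle y_-\rangle=\bar\ell^{\,2}\otimes\pi^*m^{-1},\qquad M=\mathcal O([\eta_1]+\tau-m).$$
We also write $M$ for $\pi^*M$. On $B'$, the bundles $L$ and $M$ have degrees $-2$ and $2$.

The extension class identifies $\mathbb C^4$ with $H^1(B',LM^{-1})$, because the bundles $\mathcal O([\eta_j]-[\eta_1])$ for $j=2,3$ have no cohomology. So $e$ is also the class of
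$$0\to L\to U_e\to M\to0,\qquad U_e=\pi^*V_e/y_+.$$
For $p\in B'$, let $e(p)\in\mathbb P^3$ be the class killed in $H^1(LM^{-1}(p))$. These points form an elliptic normal quartic.

Rescaling $z_1$ gives
$$(V_{\varepsilon e},Q)\cong(V_e,\ y_+y_--\varepsilon^2z_1^2).$$
So the family extends to the blow-up of the vertex modulo $\varepsilon\mapsto-\varepsilon$. This space has local coordinates $[e]\in\mathbb P^3$ and $E=\varepsilon^2$. Let $\Pi'_\tau$ be its determinantal subscheme $\{h^0(\mathcal R)\ge2\}$.

**Lemma 9.** *The set $\Pi'_\tau\cap\{E=0\}$ is finite. At each of its points, either $(V,Q)$ is of split type, or*
$$\gamma_0\in\{0,\eta_1\},\qquad [e]=e(p),\qquad \pi(p)=b:=\gamma_0+\eta_1.$$
*In the second case, the osculating plane of the quartic at $e(p)$ contains $e(\bar p)$. If moreover $b\notin\tau$, then the tangent space of $\Pi'_\tau$ lies in this plane, inside $\{E=0\}$, and meets the tangent direction of the quartic trivially.*

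*Proof.* At $E=0$ the conic is a pair of conjugate lines. So $H^0(\mathcal R)$ consists of the sections of $\operatorname{Sym}^3U_e$ whose image in $H^0(B',M^3)$ is invariant.

*Suppose $U_e$ is semistable.* Since $h^0(\mathcal R)\geq2$, we have $U_e=N_1\oplus N_2$, where, after reordering, $N_1^3$ is trivial and $N_1N_2^{-1}$ has order 1, 2 or 3. The maps $N_i\to M$ vanish on disjoint divisors $Z_i$ of degree 2.

If the order is 2 or 3, then $H^0(\operatorname{Sym}^3U_e)$ is spanned by two monomials. Both have invariant image, so both $Z_i$ are invariant. If the order is 1, choose the splitting so that the $Z_i$ are the two invariant members of their pencil.

Thus $Z_i=\pi^*b_i'$, and $M(-b_1')\oplus M(-b_2')$ embeds in $V_e$. By Lemma 1, $V_e$ is the sum of these two line bundles and some $\langle z_i\rangle$. Here $i\ne1$, because the $z_1$-coefficient of $q$ is nonzero. So $(V_e,y_+y_-)$ is of split type. There are finitely many choices of the $b_i'$. Each determines $[e]$ as the intersection of two distinct secant lines.

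*Suppose $U_e$ is unstable.* Then $[e]=e(p)$ and $U_e=N\oplus N'$, with $N=\langle u\rangle=M(-p)$ and $\deg N'=-1$. We have $H^0(\operatorname{Sym}^3U_e)=H^0(N^2\otimes U_e)$. This space maps to $H^0(M^3(-2p))$ with kernel $H^0(N^2L)$.

The invariant sections of $M^3$ vanishing on $2p$ form a line. So $N^2L$ must be trivial, the kernel is spanned by $g=u^2y_-$, and $h^0(\mathcal R)=2$. The image of the map is then $H^0(M^3(-3p))$. Therefore:

$(*)$ every invariant section of $M^3$ vanishing on $2p$ vanishes on $3p$.

Triviality of $N^2L$ says $\mathcal O(2p)\cong\bar\ell^{\,2}$, so $b=\pi(p)\in\{0,\eta_1\}$. Statement $(*)$ says $3[b]\sim[\eta_1]+\tau$, so $\gamma_0=b+\eta_1$. Together they give $ML^{-1}\cong\mathcal O(3p+\bar p)$. This is the claim about the osculating plane.

Now assume $b\notin\tau$, and let $(\dot e,\dot E)$ be tangent to $\Pi'_\tau$. Then $g$ extends to first order. Let $\theta$ be an equation of $p$. The contribution of $\dot e$ to the obstruction in $H^1(\operatorname{Sym}^3U_e)$ is $2\theta\dot e\,uy_-^2$. It vanishes in the quotient $N'^3$.

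To find the contribution of $\dot E$, lift the section of $\pi^*\mathcal R$ locally to cubics $G_i=\tilde u_i^2y_-+y_+h_i$. Then $G_i-G_j=y_+y_-l_{ij}$, and the contribution is $\dot E\,z_1^2l_{ij}$. Modulo $y_+$ and $u$, the form $y_-$ becomes $\theta$, so $l_{ij}=(h_i-h_j)/\theta$. The class in $H^1(N'^3)$ is therefore $\dot E$ times that of the principal part of $z_1^2h_i/\theta$ at $p$.

Over $p$, the point $y_+=u=0$ is the point $y_+=y_-=0$. There $z_1\ne0$ because $b\notin\tau$, and $h_i=\bar u^2\ne0$. As $H^0(N'^3(p))=0$, the principal part has nonzero class. Hence $\dot E=0$.

Projecting the remaining obstruction to $H^1(NN'^2)$ gives $\theta^3\dot e=0$. So $\dot e$ lies in the osculating plane.

Finally, suppose $\dot e$ is tangent to the quartic, so that $p$ moves to first order. The extension of $g$ is then a section of $N^2\otimes U_e$. By $(*)$, we can correct it so that its image in $M^3$ is zero. It then trivializes $N^2L=M^2L(-2p)$ to first order. So $p$ does not move. ∎

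**Proposition 10.**

**(a)** *A good subset $Y\subset\Pi_\tau$ has dimension at most 1.*

**(b)** *Let $\gamma_0$ be torsion. Consider an irreducible surface of pairs $(\tau,q)$ dominating the pencil $|\tau|$, whose general fibre is a union of good curves. For very general $\tau$, each of these curves contains a flat point.*

*Proof.* (a) Otherwise we may take $Y$ to be a surface. By Lemma 9 it contains no vertex, and hence no special line.

Its closure in $\overline Z_\tau$ either contains a curve in the boundary plane, or contains a complete curve in $Z_\tau$. So it meets $\Theta$ by (Θ3) or (Θ4), and the intersection contains a curve by (Θ2). By Lemma 5, that curve is not one of the three boundary lines.

Lemma 7, applied at a general point of this curve, gives $Y\subset\Theta_\gamma$ for some $\gamma$. Then $Y$ contains a vertex by (Θ1), a contradiction.

(b) Let $Y$ be one of the curves. Since $\tau$ is very general, Lemma 8 applies. We first claim:

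$(**)$ if $Y\subset\Theta_\gamma$ with $3\gamma=\gamma_0$, then $Y$ contains at least two vertices.

Indeed, $\gamma$ is torsion, so $\Theta_\gamma\cong\mathbb P^2$, and $Y$ meets each line $c_i=0$. At such a point $V$ has a negative quotient line bundle. By Lemmas 1 and 3(a), the point is a vertex. No vertex lies on all three lines, which proves $(**)$.

By (Θ4), $Y$ meets $\Theta$. Lemmas 7 and 8, together with $(**)$, show that $Y$ contains a vertex, say $z_1$. The limit of $Y$ on $\{E=0\}$ is not of split type, by Lemma 3(a). So $\gamma_0\in\{0,\eta_1\}$, and the limit is a point $e(p)$ as in Lemma 9.

If $\gamma_0=0$, put $\tau'=\tau$. If $\gamma_0=\eta_1$, put $\tau'=[\eta_2]+[\eta_3]\in|\tau|$. In both cases $b\notin\tau'$. The point $e(p)$ does not vary with $\tau$ in its pencil. So the closure of our surface contains a curve $Y'\subset\Pi'_{\tau'}$ through $e(p)$. When $\tau'=\tau$, we take $Y'$ to come from $Y$. By Lemma 9, $\Pi'_{\tau'}$ is smooth at $e(p)$ and coincides there with $Y'$.

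Consider the involution
$$j\{u,v\}=\{\gamma_0-u,\gamma_0-v\}$$
of $P$. It preserves $\tau'$ and each $T_i$. It acts trivially on $|2H+\gamma_0|$, since it preserves every curve $H_x+H_{\gamma_0-x}$. Hence it preserves $\Pi_{\tau'}$, and it acts linearly on the chart $\mathbb C^4$.

In this chart, $\Theta_{\gamma_0}$ is the locus where $M(-b)$ lifts to $V_e$. This is the plane over the secant line through $e(p)$ and $e(\bar p)$. The involution $j$ fixes this plane pointwise. It fixes nothing else in the chart, because it either exchanges the two factors of $Z_{\tau'}$ or acts nontrivially on each.

By Lemma 9, modulo the tangent of the quartic, the tangent of $Y'$ is the direction of this secant. So $j$ acts trivially on the tangent of $Y'$, hence on $Y'$. Thus the points of $Y'$ with $E\neq0$ come from $\Theta_{\gamma_0}$.

If $\gamma_0=0$, then $q_2=j(q_1)$ along the complete curve $Y$. Somewhere on $Y$ the form $q_1$ is a square, and that point is flat.

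Suppose $\gamma_0=\eta_1$. The special lines through the vertex have directions $e(p')$ with $\pi(p')\in\tau'$. So a general point of $Y'$ lies on none of them. Apply Lemma 7 there to arcs in our surface. It gives $Y\subset\Theta_\gamma$ with $3\gamma=\gamma_0$. By $(**)$, $Y$ contains a second vertex $z_i$. Lemma 9 at that vertex gives $\gamma_0\in\{0,\eta_i\}$, a contradiction. ∎

## 6. Proof of parts 2 and 3 of the Theorem

Let $X$ be a big component not contained in $\mathcal M$, and let $S\in X$ be very general. By part 1, $X$ is disjoint from $\mathcal M$ and $V_1$ is indecomposable.

The pairs $(B,\tau)$ have two moduli. So $X$ gives an irreducible closed subset $X_\tau\subset\mathcal X_\tau$ through $S$ of dimension at least 2. Its dimension is at least 3 unless $X$ dominates the moduli of pairs. Let $Y\subset Z_\tau$ be its image, which is closed. We claim that $\tau$ is reduced and that $Y$ contains a flat point.

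*Case 1: $X_\tau\to Y$ is not generically finite.* By Lemma 2, its general fibres are pencils and $m$ is constant. So $Y$ is a good subset of $\Pi_\tau$. Proposition 10(a) gives $\dim Y=1$ and $\dim X_\tau=2$. Therefore $X$ dominates the moduli of pairs. With $B$ fixed, $\gamma_0$ is a constant torsion point and $\tau$ moves in its pencil. Proposition 10(b) proves the claim.

*Case 2: $X_\tau\to Y$ is generically finite and $\tau=2[b]$.* Then $\dim Y\ge3$. The flat points of type II form the tangent bundle of a conic, a surface containing a complete curve. So $Y$ meets this surface, and the intersection has positive dimension. It therefore contains a point with $\overline G$ infinite. This contradicts Lemma 5.

*Case 3: $X_\tau\to Y$ is generically finite and $\tau$ is reduced.* The flat locus is a product of two conics in $\mathbb P^2\times\mathbb P^2$. It meets every subvariety of dimension at least 2, except possibly a fibre of one of the projections.

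Suppose $Y=\{q_1\}\times\mathbb P^2$. Then $\dim X_\tau=2$, so $X$ dominates the moduli of pairs. Fix $B$ and $b_1$, and let $b_2\to b_1$. If $q_1\to q_1^0$, the limits of these planes contain the line $n\perp q_1^0$ in the boundary plane. That line contains flat points of type III with $\overline G$ infinite. This again contradicts Lemma 5, and the claim is proved.

Proposition 6 now forces $X\subset\mathcal N$. By Proposition 4, $X$ is $\mathcal N_1$ or $\mathcal N_2$. This proves part 2.

Every remaining component therefore has dimension at most 3. For the lower bound, the data $(B,V_1,\tau,q)$ with $\lambda=[0]$ depend on seven parameters, and $\chi(\mathcal R)=-3$. So every component of the space of data together with $[w]$ has dimension at least $7-3-1=3$.

It remains to exhibit such a component. Let $S_4\subset PGL_2$ preserve the roots of the octahedral sextic $w$. Choose a 3-cycle and a transposition generating $S_4$. Lift them to elements $c,r\in GL_2$ fixing $w$, with $r$ conjugate to $\operatorname{diag}(-1,1)$.

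The monodromy $(c,1;r,r)$ defines a flat rank 2 bundle on the orbifold $(B;b_1,b_2)$. Its invariant direct image has degree $-1$. Twisting that direct image by a line bundle of degree 1 gives $V_1$. The construction of type I then gives $V$ and a smooth curve $\Delta$ avoiding the four nodes of $C$.

The representation $\operatorname{Sym}^2$ is irreducible, so $V$ has no line subbundle of nonnegative degree. Hence $V$ is indecomposable, and so stable. The bundle $V_1$ is also indecomposable, since a line subbundle of $V_1$ of positive degree would give one of $V$ of nonnegative degree. The data therefore define a surface of $\mathfrak M$.

Stability is open, so no component through this surface is among the ten. Any such component has dimension 3, and $\alpha_*\omega_S^2$ is generically indecomposable on it. ∎
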